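\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{The Bryan--Steinberg correspondence for crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\eu}{\mathsf{e}}
\newcommand{\pt}{\mathsf{p}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\JS}{\mathrm{JS}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\vir}{\mathrm{vir}}
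\newcommand{\mov}{\mathrm{mov}}
\newcommand{\exc}{\mathrm{exc}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\begin{abstract}
Let $f:Y\to X$ be a resolution of a projective threefold with Gorenstein rational singularities, with fibres of dimension at most one. P\u adurariu conjectured a formula relating the descendent Bryan--Steinberg and Pandharipande--Thomas invariants of $Y$, and proved it for the contraction of a $(-1,-1)$-curve. We prove the conjecture for every crepant $f$, including those which contract divisors. More generally, we give an explicit operator which transforms one theory into the other for arbitrary descendent insertions. We also show that the conjecture, as stated, fails for every $f$ which is not crepant.
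\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bryan--Steinberg pairs}
Throughout, $X$ is a complex projective threefold with Gorenstein rational singularities, and $f:Y\to X$ is a projective resolution with fibres of dimension at most one. We write $K=\omega_Y$, and $Z\subset X$ for the image of the exceptional locus.

A sheaf on $Y$ is \emph{exceptional} if it is supported on finitely many fibres of $f$. Let $\mathbf T$ be the category of exceptional sheaves with $H^1=0$. A \emph{Bryan--Steinberg (BS) pair} \cite{BS} is a complex
\[I=[\OO_Y\xrightarrow{s}F],\qquad \dim F\leq1,\quad \coker s\in\mathbf T,\quad \Hom(\mathbf T,F)=0.\]
Its class is $v=(\beta,n)=([F],\chi(F))\in N_1(Y)\oplus\mathbb Z$. With zero-dimensional sheaves in place of $\mathbf T$, one obtains Pandharipande--Thomas (PT) pairs \cite{PT}.

Let $\mathbb D$ be the free supercommutative algebra on symbols $\ch_k(\gamma)$, $k\geq0$, linear in $\gamma\in H^*(Y,\Q)$. On a family $\mathbb I$ of complexes, the symbol stands for $\pi_*(\ch_k(\mathbb I)\gamma)$, where $\pi$ is the projection along $Y$. Put $\tau_k(\gamma)=\ch_{k+2}(\gamma)$. For $D\in\mathbb D$, set
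\[\PT(D)=\sum_v q^v\int_{[\PT_v]^\vir}D,\qquad \BS(D)=\sum_v q^v\int_{[\BS_v]^\vir}D.\]
Let $\PT^\exc$ be the part of $\PT(1)$ with $f_*\beta=0$. For $Y$ Calabi--Yau, Bryan and Steinberg proved that $\BS(1)=\PT(1)/\PT^\exc$. This formula is one of the steps in the proof of the crepant resolution conjecture \cite{BCR}. P\u adurariu proposed the following extension.

\begin{conjecture}[{\cite[Conjecture 1.3]{Pa}}]\label{conj}
For $D=\prod_i\tau_{k_i}(\gamma_i)$ with all $\gamma_i\in f^*H^{\geq\dim Z+1}(X)$, we have
\begin{equation}\label{ratio}
\BS(D)=\frac{\PT(D)}{\PT^\exc}.
\end{equation}
\end{conjecture}

The main theorem of \cite{Pa} is the case where $f$ contracts a single rational curve with normal bundle $\OO(-1)^{\oplus2}$.

\subsection{Wall-crossing between BS and PT invariants}
We show that Conjecture \ref{conj} holds exactly when $f$ is crepant.

\begin{thm}\label{thmA}
Assume that $f$ is crepant. Then \eqref{ratio} holds whenever each $\gamma_i\in H^*(Y,\Q)$ restricts to zero on the fibres of $f$. In particular, Conjecture \ref{conj} holds for $f$.
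\end{thm}

The allowed insertions include $f^*H^{>0}(X)$ and all of $H^{\geq3}(Y)$. The map $f$ may contract divisors, and $\omega_X$ may have any degree on the components of $Z$.

Theorem \ref{thmA} is a special case of a formula for all descendents. Define rational numbers $a_{\beta,n}$ by
\[\log\PT^\exc=\sum(-1)^na_{\beta,n}\,q^{(\beta,n)},\qquad\text{and put}\qquad b_{\beta,n}=\lim_{k\to\infty}\frac{a_{\beta,n+k!}}{k!}.\]
Let $\pt$ be the class of a point, and view $\beta$ in $H^4(Y,\Q)$. For $\alpha=(\beta,n)$, let $\Sh_\alpha(w):\mathbb D\to\mathbb D[w]$ be the algebra homomorphism
\[\ch_k(\gamma)\longmapsto\ch_k(\gamma)-\frac{w^{k-2}}{(k-2)!}\int_Y\beta\gamma-n\,\frac{w^{k-3}}{(k-3)!}\int_Y\pt\gamma,\]
where terms with negative factorials are omitted. Let $\Sh_\alpha^{(k)}$ be its $k$th derivative at $w=0$, and put
\[\Lambda_\alpha=\sum_{k\geq0}\big(a_\alpha\ch_k(\pt)-b_\alpha\ch_{k+1}(\beta)\big)\,\Sh_\alpha^{(k)}.\]
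These operators on $\mathbb D$ commute with each other.

\begin{thm}\label{thmB}
Assume that $f$ is crepant. Let $\alpha=(\beta,n)$ run over the classes with $\beta\neq0$ effective, $f_*\beta=0$ and $n\geq0$. Then the limits $b_\alpha$ exist and are rational, and for every $D\in\mathbb D$ we have
\[\PT(D)=\BS\Big(\exp\Big(\sum_\alpha(-1)^nq^\alpha\Lambda_\alpha\Big)D\Big).\]
\end{thm}

Thus the two theories determine each other, and the only enumerative input is $\PT^\exc$. For a $(-1,-1)$-curve $C$, the classes which contribute are $\alpha=(j[C],jk)$, with $a_\alpha=-k/j$ and $b_\alpha=-1/j^2$.

\begin{thm}\label{thmC}
Assume that $f$ is not crepant. Then $\dim Z=1$, and:

(a) Formula \eqref{ratio} fails for $D=\tau_1(f^*L)$ with $L$ ample on $X$.

(b) The BS pairs are not open among complexes with trivial determinant.
\end{thm}

In \cite{Pa}, the virtual class is deduced from the openness which fails in (b). Part (a) does not depend on how such a class might be defined, because the relevant space of BS pairs is empty. For crepant $f$ we check in Section \ref{secmod} that the class exists.

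\subsection{Earlier work and outline of the proof}
Apart from \cite{Pa}, the closest results are those of Kuhn--Liu--Thimm \cite{KLT1,KLT2}. They prove descendent DT/PT and PT/BS correspondences for equivariant vertices, and an explicit DT/PT formula in the Calabi--Yau limit. Their method requires a volume form which is scaled by a torus. The wall-crossing formulas of Joyce \cite{Jo} and Karpov--Moreira \cite{KM} require obstruction theories with no $\Ext^3$ term, as happens for the superpositive classes of \cite{AJ}. In our situation $\Ext^3(I,I)_0\neq0$ on the walls, and $K$ need not be trivial near the exceptional locus. We proceed as follows.

\smallskip
\textbf{Step 1.} In Section \ref{secmod} we join the two moduli spaces by finitely many walls. On a wall there is no virtual class. We replace it by a series $\Gamma$ in a parameter $\hbar$, modelled on Siebert's formula \cite{Si}.

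\textbf{Step 2.} In Section \ref{secwc} we add Higgs fields of weight $-\hbar$, as in Vafa--Witten theory \cite{TT}, and prove a wall-crossing formula valid for every homology class. It plays the role of the Hall algebra identities of \cite{Br,BS,KM}.

\textbf{Step 3.} In Section \ref{secreg} we show that each term of this formula is regular at $\hbar=0$, and that the normal cone can be replaced there by a product. For simple walls on Calabi--Yau threefolds, Kiem and Li \cite{KL2} dealt with $\Ext^3$ by a blow-up and a cosection. We also use cosections, but no blow-ups.

\textbf{Step 4.} In Section \ref{seceval} we move the normal cone of the stack of exceptional sheaves into finitely many fibres of $f$. The wall-crossing terms are then computed by localization on spaces of Joyce--Song pairs \cite{JS}, whose obstruction theory is a twisted form of the symmetrized pullback of \cite{KLT1}.

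\smallskip
Theorem \ref{thmC} is proved in Section \ref{secnc}.

\subsection{Further directions}
We do not treat maps with two-dimensional fibres. For non-crepant maps, a corrected conjecture would have to restrict the insertions further, and would need a new definition of the invariants.

\section{Preliminaries}

\subsection{Notations and conventions}
Our stacks are quotients $[R/G]$ of quasi-projective schemes by linearized actions of reductive groups. We write $H_*$ and $A_*$ for their Borel--Moore homology and Chow groups with rational coefficients \cite{EG}, and $\eu$ for the Euler class. Pullback identifies these groups with those of any vector bundle or affine bundle over the stack. For a vector bundle, $0^!$ denotes the inverse of pullback.

Let $\C^*_\hbar$ be a torus with equivariant parameter $\hbar$, and let $H^\hbar_*$, $A^\hbar_*$ be the equivariant groups. Recall that $A^\hbar_*/\hbar A_*^\hbar=A_*$. We write $V\hbar^{\pm1}$ for the twist of a bundle $V$ by the weight $\pm\hbar$. Integrals over spaces with proper fixed locus are defined by localization.

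An \emph{affine cover} of a stack is a tower of affine bundles over it whose total space is $[R/G]$ with $R$ affine. A stack with a projective good moduli space \cite{Al} has one, obtained by pulling back a Jouanolou device. On an affine cover, vector bundles are projective objects. Hence two quasi-isomorphic complexes of bundles in a given range of degrees become isomorphic after adding contractible complexes in that range.

\begin{lemma}\label{cosec}
Let $\sigma:V\to\OO$ be an invariant cosection of a $\C^*_\hbar$-equivariant bundle, and let $\gamma\in A^\hbar_*(\sigma^{-1}(0))$. Then $0^!\gamma$ vanishes on the open set where $\sigma$ is surjective. So it is pushed forward from the complement.
\end{lemma}

\begin{proof}
On that open set, $0^!_V\gamma=\eu(\OO)\,0^!_{\ker\sigma}\gamma=0$.
\end{proof}

\subsection{Localization}
Let $\mathbb G_m\subset G$ have centralizer $G^0$, and let $R^0$ be a union of components of its fixed locus. We mark fixed and moving parts by $0$ and $\mov$. Choose an equivariant embedding of $R$ in a smooth variety $U$, let $i:U^0\to U$ be the inclusion, and set
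\begin{equation}\label{loc}
\loc\zeta=\frac{\eu(\mathfrak g^\mov)}{\eu(T_U^\mov)}\,i^!\zeta,\qquad \zeta\in H^\hbar_*([R/G]).
\end{equation}
This lies in the localization of $H_*^\hbar([R^0/G^0])$ at the Euler classes of moving bundles. It is independent of $U$ by the excess intersection formula. The same expression gives the contribution of a fixed component in the localization formula for a torus acting on a scheme $R/G$.

When $\C^*_\hbar$ acts trivially on $R$, we also invert the classes $\eu(V\hbar^{\pm1})$ for bundles $V$ with trivial $\C^*_\hbar$-action. None of the inverted classes is a zero divisor, since its leading term in the equivariant parameters is a nonzero polynomial. So fractions with different denominators can be compared.

\subsection{Obstruction theories with an extra term}\label{obs}
Let $[R/G]$ have an obstruction theory $\TT^\vee\to\mathbb L$, with $\TT$ perfect in degrees $[-1,2]$. Let $c_F=c(T_U-\mathfrak g)\cap s(R,U)$ be its Fulton class \cite[Example 4.2.6]{Fu}, and put
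\[\Gamma=\sum_j\hbar^{\,j-\rk\TT}\,\big\{c(\TT)^{-1}\cap c_F\big\}_j.\]
This series depends only on the stack and the $K$-theory class of $\TT$. It is multiplicative for products. It commutes with smooth pullback, if the relative tangent bundle is added to $\TT$. For a scheme with $\TT$ in degrees $[0,1]$, Siebert's formula \cite{Si} gives
\begin{equation}\label{siebert}
\Gamma=[R/G]^\vir+O(\hbar).
\end{equation}

On an affine cover we may take $U$ to be a representation, and present $\TT$ as
\[\mathfrak g\to U\to\EE_1\xrightarrow{d}\EE_2,\]
so that the obstruction theory is given by a surjection from $\EE_1^*$ to the conormal sheaf of $R\subset U$. The normal cone $C=C_{R/U}$ lies in $\ker d\subset\EE_1$. View it as a cycle in $\EE_1\hbar$. Expressing the Gysin map by Segre classes gives
\begin{equation}\label{cone}
\eu(\EE_2\hbar)\,\Gamma=0^![C].
\end{equation}
We use \eqref{cone} to define $\loc\Gamma$.

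Any bundle $V$ with a surjection onto $h^2(\TT)=\coker d$ can serve as $\EE_2$. Indeed, after adding a common summand to $\EE_1$ and $\EE_2$, the map $\EE_2\to\coker d$ lifts to a surjection onto $V$. Its kernel lifts to a summand of $\EE_1$, which we cancel.

\section{The moduli of pairs on a wall}\label{secmod}

Until the end of Section \ref{seceval}, the map $f$ is crepant.

\subsection{Exceptional sheaves}
The bundle $K=f^*\omega_X$ is trivial near any finite set of fibres. So $E\otimes K\cong E$ for $E$ exceptional. Since $R^1f_*\OO_Y=0$ and $R^2f_*=0$, every exceptional quotient $\OO_C$ of $\OO_Y$ has $H^1(\OO_C)=0$.

\begin{lemma}\label{T}
An exceptional sheaf is in $\mathbf T$ if and only if all its quotients have $\chi\geq0$.
\end{lemma}

\begin{proof}
The category $\mathbf T$ is closed under quotients, which gives one direction. For the other, we may assume by the Harder--Narasimhan filtration that $E$ is one-dimensional and semistable, with $\chi(E)\geq0$. Then $E^D=\mathcal Ext^2(E,K)$ is semistable with $\chi\leq0$, and $H^0(E^D)=H^1(E)^*$. A nonzero section of $E^D$ would generate a subsheaf $\OO_C$ with $\chi>0$.
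\end{proof}

\subsection{The walls}
Fix a very ample divisor $H$ on $Y$ and a rational number $\mu\geq0$. Put $\theta(F)=\chi(F)-\mu H\cdot[F]$. Let $\WW\subset\mathbf T$ be the abelian category of exceptional sheaves $E$ with $\theta(E)=0$ and $\theta\leq0$ on all subsheaves. Let $\fW_\alpha$ be the stack of its objects of class $\alpha$. It is a stack of semistable sheaves, so it has a projective good moduli space.

Let $\fM_v$ be the stack of pairs $(F,s)$ of class $v=(\beta,n)$ such that:
\begin{itemize}
\item[(i)] $\theta\leq0$ on all nonzero exceptional subsheaves of $F$;
\item[(ii)] $Q=\coker s$ is exceptional, and $\theta\geq0$ on all its nonzero quotients.
\end{itemize}
Condition (i) implies that $F$ is pure. Let $M_v^-$ be the locus where the inequality in (i) is strict, and $M_v^+$ the locus where the one in (ii) is strict. Equivalently, $F$ has no nonzero subsheaf in $\WW$, respectively $Q$ has no nonzero quotient in $\WW$.

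\begin{prop}\label{walls}
(a) The stack $\fM_v$ has a projective good moduli space. The product $\fM_{v-\alpha}\times\fW_\alpha$ is nonempty for only finitely many $\alpha$.

(b) We have $M_v^-=\BS_v$ for $\mu=0$, and $M_v^-=\PT_v$ for $\mu\gg0$. If $h\geq H\cdot\beta$ and $\mu\in\frac1{h!}\mathbb Z$, then $M_v^+$ for $\mu$ is equal to $M_v^-$ for $\mu+\frac1{h!}$.
\end{prop}

\begin{proof}
There is a constant $c_0$ with $\chi(\OO_C)\geq-c_0$ for all subschemes of dimension at most one and degree at most $H\cdot\beta$. Consider a pair of class $v$ such that all quotients of $Q$ have $\chi\geq0$. Every quotient of $F$ is an extension of a quotient of $Q$ by some $\OO_C$. Hence
\begin{equation}\label{bounds}
n\geq-c_0,\qquad\chi(Q)\leq n+c_0,\qquad\chi(F')\leq n+c_0\ \text{ for all }F'\subset F.
\end{equation}
This gives the finiteness in (a) and the case $\mu\gg0$ of (b). The case $\mu=0$ follows from Lemma \ref{T}. The last claim in (b) holds because all finite slopes involved lie in $\frac1{h!}\mathbb Z$.

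Take $L$ ample on $X$ and a positive integer $l>n+c_0$. Put $\theta'(F)=\theta(F)-l\,f^*L\cdot[F]$. By \eqref{bounds}, conditions (i) and (ii) are equivalent to
\[\theta'\leq0\text{ on all subsheaves of }F,\qquad\theta'\geq0\text{ on all quotients of }Q.\]
If $\delta=-\theta'(F)$ is positive, this is $\delta$-semistability of the pair $f^*L^{-l}\to F\otimes f^*L^{-l}$. Such pairs have a projective moduli space, constructed as a GIT quotient \cite{LP,Wa}. If $\delta\leq0$, then $F\in\WW$. In that case $\fM_v$ is the total space of the bundle $H^0(F)$ over $\fW_v$, and the two stacks have the same good moduli space.
\end{proof}

The conditions on $\theta'$ are semistability conditions in the abelian category of maps $\OO_Y^{\oplus r}\to F$. So our pairs are objects of rank $r=1$ in an abelian category of semistable objects, and their subquotients of rank zero lie in $\WW$. Subobjects and quotients will be taken in this category. Direct sum defines maps $\fM_{v-\alpha}\times\fW_\alpha\to\fM_v$, given on complexes by $(I',E)\mapsto I'\oplus E[-1]$.

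\subsection{The obstruction theory}

\begin{prop}\label{obspairs}
The complex $\TT=R\pi_*R\mathcal Hom(\mathbb I,\mathbb I)_0[1]$ lies in degrees $[-1,2]$ and defines an obstruction theory on $\fM_v$. After any base change, the linear forms on $h^2(\TT)$ are the maps
\begin{equation}\label{higgs}
\phi:F\to F\otimes K\quad\text{with}\quad\phi s=0.
\end{equation}
At a closed point, the image of such a map lies in $\WW$. On $M_v^\pm$, the complex $\TT$ lies in degrees $[0,1]$.
\end{prop}

\begin{proof}
Let $\mathcal L$ be a line bundle on $Y$. Over any base we have $\Ext^{\leq1}(F,\mathcal L)=0$. The triangle $F[-1]\to I\to\OO_Y$ then gives
\[\Ext^{<0}(I,I\otimes\mathcal L)=0,\qquad\Hom(I,I\otimes\mathcal L)_0=\{\phi:F\to F\otimes\mathcal L\mid\phi s=0\}.\]
Serre duality gives the range of degrees and the description of $h^2$. For $\mathcal L=\OO_Y$ or $K$, the image of $\phi$ is a quotient of $Q$ and is isomorphic to a subsheaf of $F$. So it lies in $\WW$, and it is zero on $M^\pm_v$.

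The derived stack of complexes with trivialized determinant has tangent complex $\TT$ \cite{STV}. It therefore suffices to show that every deformation $I_A$ of $I$ with trivialized determinant, over an Artin local ring $A$, comes from a unique deformation of the pair.

Let $\Sigma$ be the support of $Q$. Off $\Sigma$, the complex $I_A$ is a flat deformation of an ideal sheaf. So it maps canonically to its determinant $\OO_{Y_A}$, see \cite[Lemma 6.13]{Ko}. We claim that this map extends uniquely over $\Sigma$. By induction on the length of $A$, it is enough to show that $H^i_\Sigma(I^\vee)=0$ for $i\leq1$. The triangle
\[\OO_Y\to I^\vee\to\mathcal Ext^2(F,\OO_Y)[-1]\]
reduces this to $H^0_\Sigma(\mathcal Ext^2(F,\OO_Y))=0$. The largest subsheaf of $\mathcal Ext^2(F,\OO_Y)$ supported on $\Sigma$ is $\mathcal Ext^2(F'',\OO_Y)$ for an exceptional quotient $F''$ of $F$. Its space of sections is $H^1(F''\otimes K)^*$. This vanishes, because $F''\otimes K\cong F''$ is an extension of a quotient of $Q\in\mathbf T$ by some $\OO_C$.

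The cone of $I_A\to\OO_{Y_A}$ deforms $F$, so it is a flat sheaf $F_A$. It is unique up to unique isomorphism, since $\Hom(F_A,\OO_{Y_A})=0$.
\end{proof}

By \eqref{siebert}, the resulting virtual classes of $\PT_v$ and $\BS_v$ are those of \cite{HT,Pa}. On $\fW_\alpha$ we use $\TT=R\pi_*R\mathcal Hom(\mathbb E,\mathbb E)[1]$, where $\mathbb E$ is the universal sheaf. There $h^2(\TT)$ is dual to $\Hom(E,E\otimes K)$. We denote the series of Subsection \ref{obs} by $\Gamma_v$ and $\Gamma_\alpha$.

\section{Wall-crossing for arbitrary classes}\label{secwc}

We fix $\mu$ and $v$, and consider only the finitely many classes in Proposition \ref{walls}(a).

\subsection{Higgs fields and framings}
Fix $k\gg0$ and put $V(F)=H^0(F(kH))$. On each of our stacks, consider the bundle
\[\Xi=\Hom\big(V(F),V(F\otimes K)\big)\hbar^{-1}.\]
Its total spaces over $\fM_v$ and $\fW_\alpha$ are denoted by $\fX_v$ and $\fX_\alpha$. The maps \eqref{higgs} form a closed substack $\mathfrak H_v\subset\fX_v$. Dually, $\Xi^*$ surjects onto $h^2(\TT)\hbar$, so we can take $\EE_2\hbar=\Xi^*$ in \eqref{cone}. It follows that
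\[\eta_v=\eu(\Xi)\Gamma_v,\qquad\eta_\alpha=\eu(\Xi)\Gamma_\alpha\]
are polynomial in $\hbar$. Apply Lemma \ref{cosec} to the cosection $e\mapsto\langle\xi,de\rangle$ of $\EE_1\hbar$, where $\xi\in\Xi$. It shows that on $\fX_v$ the class $\eta_v$ is pushed forward from $\mathfrak H_v$.

Let $S$ be a $\C^*_\hbar$-scheme with proper fixed locus. An equivariant bundle $\UU$ on $S\times Y$ is \emph{positive} if $H^1(\UU_x\otimes E)=0$ for all $x\in S$ and $E\in\WW$. Globally generated bundles on $Y$ are positive. A \emph{framing} is a bundle on $S\times\fW_\alpha$ of the form $P=\pi_*(\UU\otimes\mathbb E)$ with $\UU$ positive. We write $P_K=\pi_*(\UU\otimes\mathbb E\otimes K)$, which is again a framing.

Consider the total space of a sum of copies of $\Xi$, $V$ and $V^*$ over $\fM_v$, or of $\Xi$, framings and $V^*$ over $S\times\fW_\alpha$. We view its points as objects of rank one with additional arrows. A vector is an arrow out of the rank one vertex, and a covector is an arrow into it. Subobjects must be preserved by all the arrows.

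Call such an object \emph{$+$-stable} if it has no nonzero quotient of rank zero, and \emph{$-$-stable} if it has no nonzero subobject of rank zero. By the Hilbert--Mumford criterion, as in \cite{Ki}, these are the semistable loci for $(\det V)^{\pm1}$ relative to the good moduli space. They have trivial stabilizers. So they are schemes, projective over the good moduli space. In particular $M_v^\pm$ is projective.

Let $X_v^\pm\subset\fX_v$ be the stable loci. A map \eqref{higgs} factors through the largest quotient of rank zero, and lands in the twist by $K$ of the largest subobject of rank zero. Therefore
\begin{equation}\label{stablehiggs}
X_v^\pm\cap\mathfrak H_v=M_v^\pm.
\end{equation}

For a framing $P$, let $J_\alpha(P)$ be the $+$-stable locus in $\Xi\oplus P$ over $S\times\fW_\alpha$. It consists of the triples $(E,\xi,p)$ such that $p\notin P(E')$ for every proper subobject $E'$ preserved by $\xi$. Its locus $\xi=0$ is a space of Joyce--Song pairs, denoted by $\JS_\alpha(P)$, which is projective over $S$. Define
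\[\Phi_{S,\alpha}\Big(\frac{\zeta}{\eu(P)}\Big)=\int_{J_\alpha(P)}\zeta\ \in\Q[\hbar^{\pm1}],\qquad\zeta\in H_*^\hbar(S\times\fW_\alpha)[\hbar^{-1}].\]
This depends only on the fraction, since $J_\alpha(P)\subset J_\alpha(P\oplus P')$ is cut out by the zero section of $P'$.

\subsection{The formula}
Let $\loc_\alpha$ be the map \eqref{loc} for the direct sum map and the torus which scales $E$. Take $k'\gg k$. The linear maps
\[H^0(\OO_Y(kH))\to V(F),\qquad V(F)\otimes H^0(\OO_Y((k'-k)H))\to H^0(F(k'H))\]
embed our stacks in smooth stacks of quiver representations, compatibly with direct sums \cite{AK}. Computing with these embeddings shows that $\loc$ is transitive for sums of three objects. It also shows that the moving bundles in the denominator of \eqref{loc} are framings or duals of framings. So for $\zeta\in H_*^\hbar(\fX_v)$ we can write
\[\loc_\alpha\zeta=\frac{\zeta_\alpha}{\eu(P_\alpha)},\qquad\zeta_\alpha=\pm\eu(\mathfrak g^\mov)\,i^!\zeta,\]
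with $P_\alpha$ a framing.

\begin{prop}\label{wc}
For every $\zeta\in H_*^\hbar(\fX_v)$,
\[\int_{X_v^+}\zeta=\sum_\alpha\Phi_{X^-_{v-\alpha},\alpha}(\loc_\alpha\zeta),\]
where the sum includes $\alpha=0$.
\end{prop}

\begin{proof}
Let $\Delta_v(\zeta)$ be the difference of the two sides. We argue by induction on $H\cdot\beta$.

\textbf{Step 1.} Let $u$ be the parameter of a second torus, and put $B=(Vu\oplus V^*u)^{\oplus r}$. Let $\mathfrak Y$ be either $\fX_v$, or the total space of $\Xi\oplus P$ over $S\times\fW_\alpha$. Fix a class on $\mathfrak Y$. Let $B^\pm$ be the stable loci in the total space of $B$ over $\mathfrak Y$, and let $\overline B$ be its good moduli space. We claim that for $r\gg0$ the pushforwards of our class along the two maps $B^\pm\to\overline B$ agree.

Both maps are isomorphisms over the locus of simple objects. An object is simple as soon as the $r$ vectors span $V$ and the $r$ covectors span $V^*$. So the complement of the simple locus has complex dimension at most $\rk B-r+O(1)$. Our class has real dimension $2\rk B+O(1)$, and the claim follows.

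\textbf{Step 2.} Take $\mathfrak Y=\fX_v$, and localize with respect to the new torus. A fixed point is a graded object whose summand of rank one has degree zero. The vectors lie in one degree, and the covectors are supported in the opposite degree. On $B^+$, stability forces all summands of rank zero to vanish except the one containing the vectors. On $B^-$, only the one supporting the covectors survives.

Let $J^+_\alpha=J_\alpha(V^{\oplus r}u)$, and let $J^-_\alpha$ be the $-$-stable locus in $\Xi\oplus(V^*u)^{\oplus r}$ over $\fW_\alpha$. Step 1 gives
\begin{equation}\label{twosided}
\sum_{\alpha_2}\int_{X^+_{v-\alpha_2}\times J^+_{\alpha_2}}\frac{\loc_{\alpha_2}\zeta}{\eu(B^\mov)}
=\sum_{\alpha}\int_{X^-_{v-\alpha}\times J^-_{\alpha}}\frac{\loc_{\alpha}\zeta}{\eu(B^\mov)}.
\end{equation}
We expand all denominators in $u^{-1}$. Let $\psi_{\alpha_2}$ be the result of integrating the left integrand over $J^+_{\alpha_2}$ only. It is a series in $u^{-1}$ with coefficients in $H^\hbar_*(\fX_{v-\alpha_2})[\hbar^{-1}]$.

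\textbf{Step 3.} For each $\alpha$, apply Step 1 with $S=X^-_{v-\alpha}$, $P=P_\alpha$ and the class $\zeta_\alpha$. Divide by the Euler class of the bundle $B$ on $S$, integrate, and localize as before.

The fixed locus in $B^-$ is $S\times J^-_\alpha$. It contributes the term indexed by $\alpha$ on the right of \eqref{twosided}. The fixed loci in $B^+$ are $J_{\alpha_1}(P)\times J^+_{\alpha_2}$ for $\alpha_1+\alpha_2=\alpha$. By transitivity of $\loc$, they contribute $\Phi_{S,\alpha_1}(\loc_{\alpha_1}\psi_{\alpha_2})$. Substituting in \eqref{twosided}, we obtain
\[\sum_{\alpha_2}\Delta_{v-\alpha_2}(\psi_{\alpha_2})=0.\]
By induction only $\alpha_2=0$ remains, so $\Delta_v(\zeta/\eu(B))=0$. The leading coefficient in $u$ is $\Delta_v(\zeta)$.
\end{proof}

Apply the proposition to $\zeta=D\eta_v$. This class is supported on $\mathfrak H_v$, so $\zeta_\alpha$ is supported on $\mathfrak H_{v-\alpha}\times\fX_\alpha$. By \eqref{stablehiggs}, only $M^\pm\subset X^\pm$ contributes, and its normal bundle is $\Xi$. We obtain
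\begin{equation}\label{wc2}
\int_{M_v^+}D\,\Gamma_v=\sum_\alpha\Phi_{M^-_{v-\alpha},\alpha}\big(D\,\eu(\Xi_\alpha)\loc_\alpha\Gamma_v\big).
\end{equation}
Here $\Xi_\alpha$ is the bundle $\Xi$ on $\fW_\alpha$, and $\loc_\alpha$ is now taken on $\fM_v$.

\section{The limit $\hbar\to0$}\label{secreg}

In this section $S$ is projective with trivial torus action, and $\Phi=\Phi_{S,\alpha}$.

\subsection{Regular classes}
For a framing $P$, put
\[\rho(P)=\frac{\eu(P_K\hbar^{-1})}{\eu(P)}=(-1)^{\rk P}\,\frac{\eu(P_K^*\hbar)}{\eu(P)}.\]
We extend $\rho$ multiplicatively to formal differences of framings. Write $h^2$ for the sheaf $h^2(\TT)$ of $\fW_\alpha$. There is a canonical pairing
\begin{equation}\label{pairing}
P\otimes P_K^*\to h^2,\qquad p\otimes p'\longmapsto\big(\phi\mapsto\langle\phi p,p'\rangle\big).
\end{equation}
On an affine cover of $S\times\fW_\alpha$, let $d:\EE_1\hbar\to\Xi_\alpha^*$ be any map of bundles with cokernel $h^2\hbar$. Let $m$ be an equivariant lift of \eqref{pairing} to $\Xi_\alpha^*$, and set
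\begin{equation}\label{quadric}
\KK=\{(e,p,p')\mid de+m(p,p')=0\}\subset\EE_1\hbar\oplus P\oplus P_K^*\hbar.
\end{equation}
We call the classes $0^!\gamma/\eu(P)$, for $\gamma\in A_*^\hbar(\KK)$, \emph{elementary}. A class is \emph{regular} if it is a linear combination, with coefficients in $H^*(S\times\fW_\alpha)[\hbar]$, of elementary classes multiplied by factors $\rho(P'-P'')$. For example, $\sigma\boxtimes\eta_\alpha$ is elementary for every $\sigma\in A_*^\hbar(S)$, with $P=0$.

\begin{prop}\label{reg}
If $\zeta$ is regular, then $\Phi(\zeta)\in\Q[\hbar]$. Denote its value at $\hbar=0$ by $\Phi_0(\zeta)$. For framings $P_j$, the number $\Phi_0\big(\zeta\prod_j\rho(P_j)^{n_j}\big)$ is a polynomial function of the integers $n_j$.
\end{prop}

\begin{proof}
Start with an elementary class. Over the total space of $\Xi\oplus P$, apply Lemma \ref{cosec} to the cosection
\[(e,p')\longmapsto\langle\xi,de+m(p,p')\rangle.\]
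It shows that $0^!\gamma$ is supported where $\xi$ is a map of sheaves $\phi:E\to E\otimes K$ with $\phi p=0$. At such a point $\ker\phi\in\WW$ is preserved by $\xi$, and $p\in P(\ker\phi)$. On $J_\alpha(P)$ this forces $\phi=0$. So the class is pushed forward from the projective scheme $\JS_\alpha(P)$, and its integral against any cohomology class is polynomial in $\hbar$.

Replacing $\gamma$ by $\gamma\times P'\times0$ shows that elementary classes are stable under multiplication by $\rho(P')$. To treat negative powers, we make two observations.

First, for $\zeta'\in H_*^\hbar(S\times\fW_\alpha)$, the order of the pole of $\Phi(\zeta'/\eu(P))$ is bounded independently of $\zeta'$ and $P$. Indeed, the integral factors through the equivariant homology of the good moduli space of $S\times\fX_\alpha$, which is a finitely generated $\Q[\hbar]$-module.

Second, $\eu(P)-\eu(P_K)$ is nilpotent, because $P\cong P_K$ on each member of a finite open cover. So the numerator of $(1-\rho(P))^j$ is divisible by $\hbar^{j-j_0}$ for a constant $j_0$.

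Together these show that, for $j$ large depending only on $S$, $\alpha$ and $P$,
\begin{equation}\label{small}
\Phi\big(\zeta\,(1-\rho(P))^j\big)\in\hbar\,\Q[\hbar]\quad\text{for all regular }\zeta.
\end{equation}
The identity $\rho^{-1}=\sum_{i<j}(1-\rho)^i+\rho^{-1}(1-\rho)^j$ now proves the first claim. By \eqref{small}, the $j$th finite difference in each exponent vanishes, which proves the second.
\end{proof}

\subsection{Specialization of the normal cone}
Let $S=M^-_{v-\alpha}$, with universal complex $\mathbb I'$. Since $F'$ is pure, we can represent $\mathbb I'^\vee$ by a complex of bundles $\UU^{-1}\to\UU^0\to\UU^1$ whose first two terms are positive. For $E\in\WW$ we then have
\[H^1(\UU^1_x\otimes E)=\Ext^2(I',E)=\Hom(E,F'\otimes K)^*=0.\]
So $\UU^1$ is positive as well. Let $P^{-1}\to P^0\to P^1$ be the associated complex of framings.

\begin{prop}\label{special}
On $S\times\fW_\alpha$ we have
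\[\eu(\Xi_\alpha)\loc_\alpha\Gamma_v=(-1)^{\chi(E)}\,(\Gamma_{v-\alpha}\boxtimes\eta_\alpha)\,\rho(P^0-P^{-1}-P^1\hbar)+\hbar\zeta\]
with $\zeta$ regular.
\end{prop}

\begin{proof}
A \emph{model} consists of the following data on an affine cover of $S\times\fW_\alpha$:
\begin{itemize}
\item a map of bundles $d:\EE_1\to\EE_2$ and a cone $C^0\subset\ker d$;
\item a complex of moving bundles $(N,\partial)$ in degrees $[-1,2]$;
\item a bilinear map $m:N^0\otimes N^1\to\EE_2$ and a quadratic map $\kappa:N^0\to\EE_1$ with $d\kappa(y)+m(y,\partial y)=0$.
\end{itemize}
In the total space of $\EE_1\hbar\oplus N^0\oplus N^1\hbar$, with coordinates $(e,y,z)$, put
\begin{align*}
\KK&=\{de+m(y,z)=0\},\qquad\KK_0=\KK\cap\{\partial y=0,\ \partial z=0\},\\
G_\tau&=\{\tau e-\kappa(y)\in C^0,\ \tau z=\partial y\}\subset\KK\qquad(\tau\in\C^*).
\end{align*}
The limits of $G_\tau$ at $0$ and $\infty$ are invariant cycles $G_0\subset\KK_0$ and $G_\infty=C^0\times N^0\times0$. For $\gamma\in A_*^\hbar(\KK)$, put
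\[\langle\gamma\rangle=\frac{\eu(N^{-1})}{\eu(N^0)\,\eu(N^2\hbar)\,\eu(\EE_2\hbar)}\,0^!\gamma.\]
Call the model \emph{correct} if $\loc_\alpha\Gamma_v=\langle G_0\rangle+\hbar\langle\gamma\rangle$ for some $\gamma\in A_*^\hbar(\KK_0)$. We will construct a correct model, and then modify it until $\KK$ has the form \eqref{quadric}.

\smallskip
\textbf{Step 1.} On an affine cover $[R/G]$ of $\fM_v$, pulled back from its good moduli space, choose a presentation as in Subsection \ref{obs}. Let $\mathcal I$ be the ideal of $R\subset U$. After adding a common summand to $\EE_1$ and $\EE_2$, we may assume that $\EE_1$ is a representation, and that $\EE_1^*\to\mathcal I/\mathcal I^2$ lifts to an equivariant map $\omega:U\to\EE_1$ whose components generate $\mathcal I$.

Embed $\EE_2$ as a summand in the bundle given by a representation, and extend $d$ equivariantly to $U$. Then $d(\omega)$ has coefficients in $\mathcal I^2$. So we can alter $d$ by a map with coefficients in $\mathcal I$ to achieve $d(\omega)=0$.

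Write $(x,y)\in U^0\oplus U^\mov$, and split $\omega$ and $d$ into fixed and moving parts. Equivariance gives
\begin{align*}
\omega^0(x,y)&=\omega^0(x,0)+\kappa_x(y)+O(y^3),\qquad\omega^\mov(x,y)=\partial_xy+O(y^2),\\
(d_{(x,y)}z)^0&=m_x(y,z)+O(y^2)\qquad\text{for }z\in\EE_1^\mov.
\end{align*}
Restrict to the part of $R^0$ over $S\times\fW_\alpha$, project to $\EE_2$, and pass to a further affine cover. We obtain a model with $d:\EE_1^0\to\EE_2^0$, $C^0=C_{R^0/U^0}$ and $N=\TT^\mov$. The relation between $\kappa$ and $m$ is the quadratic term of $d(\omega)=0$.

To see that this model is correct, consider the closure over the $(t,\tau)$-plane of the family
\[\omega(x,ty)=\tau\,(t^2e,\,tz),\qquad t\tau\neq0.\]
On the closure, $d_{(x,ty)}(t^2e,tz)=0$. Dividing the fixed part by $t^2$ and the moving part by $t$ shows that $de+m(y,z)=0$ and $\partial z=0$ at $t=0$. Also $\partial y=\tau z$ there. So the fibre over $(0,0)$ lies in $\KK_0$.

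Specializing first to $t=0$ gives $G_\tau$, by the graph construction of $C^0$, and then $\tau\to0$ gives $G_0$. Specializing first to $\tau=0$ gives the images of $C$ under linear rescalings of $(e,y,z)$. Their limit $\gamma_1$ has the same intersection with $\{e=y=z=0\}$ as $C$. So $\langle\gamma_1\rangle=\loc_\alpha\Gamma_v$, by \eqref{loc} and \eqref{cone}.

Specializations along two principal divisors commute up to rational equivalence \cite[Theorem 2.4]{Fu}. Hence $\gamma_1=G_0$ in $A_*(\KK_0)=A^\hbar_*(\KK_0)/\hbar$, and the model is correct.

\smallskip
\textbf{Step 2.} The following changes preserve correctness.

(a) Adding to $N$, or removing from it, a contractible summand on which $m$ and $\kappa$ do not depend. The larger $\KK_0$ is a vector bundle over the smaller one. Pullback is an isomorphism on Chow groups, and it preserves $G_0$ and $\langle-\rangle$.

(b) Adding or removing a summand $W\xrightarrow{\mathrm{id}}W$ of $\EE_1\to\EE_2$. The $W$-component of the equation of $\KK$ determines the $W$-component of $e$. So $\KK_0$, $G_0$ and $\langle-\rangle$ are unchanged.

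(c) Replacing $(m,\kappa)$ by another pair $(m',\kappa')$ satisfying the relation, where $m-m'$ maps to zero in $\coker d$ on the scheme $\{\partial y=0,\ \partial z=0\}$. On that scheme we can write $m-m'=d\lambda$ with $\lambda$ bilinear. Consider the models $(1-t)(m,\kappa)+t(m',\kappa')$. The shear $e\mapsto e+t\lambda(y,z)$ identifies their spaces $\KK_0$ and preserves $\langle-\rangle$. Under this identification, their cycles $G_0$ are rationally equivalent, because specialization in $\tau$ commutes with restriction to a value of $t$.

\smallskip
\textbf{Step 3.} By (b) we may assume that $\EE_2\hbar=\Xi_\alpha^*$. The complex $N$ represents $N_+\oplus N_-$, where
\[N_+=R\Hom(I',E),\qquad N_-=R\Hom(E,I')[2]=R\Hom(I',E\otimes K)^*[-1].\]
Represent $N_+$ by $P^\bullet$. Represent $N_-$ by the dual of $P_K^\bullet$, with $(P_K^j)^*$ in degree $1-j$.

Let $y$ and $z$ be cocycles with values in an affine test scheme. Then $y$ defines a first-order deformation of $I=I'\oplus E[-1]$. By its definition, $m(y,z)$ represents the fixed part of the image of $[z]\in\Ext^2(I,I)$ under the connecting homomorphism of this deformation. Up to sign, that homomorphism is the Yoneda commutator with $[y]$. So, up to an overall sign, $m(y,z)$ pairs with $\phi:E\to E\otimes K$ to give
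\[\tr\big(\phi\,(y_+z_--z_+y_-)\big)=\langle\phi y_+,z_-\rangle-\langle\phi z_+,y_-\rangle.\]

In our chosen representatives the right side makes sense for all cochains. Let $m'$ be a lift of it to $\EE_2$, with the same overall sign. The right side vanishes for $z=\partial y$, because $\phi$ commutes with $\partial$. So there is a quadratic map $\kappa'$ with $d\kappa'(y)+m'(y,\partial y)=0$.

The two representatives of $N$ become isomorphic after adding contractible summands. Applying (a), (c) and (a) again, we see that the model $(N_+\oplus N_-,m',\kappa')$ is correct.

\smallskip
\textbf{Step 4.} Up to signs of coordinates, the space $\KK$ of this model is \eqref{quadric} for $P=P^0\oplus P^1\hbar$, with $p=(y_+,z_+)$ and $p'=(z_-,y_-)$. For $\gamma\in A^\hbar_*(\KK)$, the class
\[\eu(\Xi_\alpha)\langle\gamma\rangle=\pm\frac{0^!\gamma}{\eu(P)}\,\rho(-P^{-1}-P^1\hbar)\]
is therefore regular. Since $G_0$ and $G_\infty$ are rationally equivalent in $\KK$, their difference is divisible by $\hbar$. Finally,
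\[\langle G_\infty\rangle=(-1)^{\chi(I',E)}\,\frac{0^![C^0]}{\eu(\EE_2\hbar)}\,\rho(P^0-P^{-1}-P^1\hbar).\]
Here $\chi(I',E)=\chi(E)$. In $K$-theory, the fixed part of $\TT$ is the sum of the complexes $\TT$ of the two factors. So the middle fraction is $\Gamma_{v-\alpha}\boxtimes\Gamma_\alpha$, by \eqref{cone}.
\end{proof}

Write $\rho(\UU)$ for $\rho$ of the associated framings, and put $\UU'=\UU^0-\UU^{-1}-\UU^1\hbar$. By Propositions \ref{reg} and \ref{special}, we can set $\hbar=0$ in each term of \eqref{wc2}. This gives
\begin{equation}\label{wc3}
\int_{[M_v^+]^\vir}D=\sum_\alpha(-1)^{\chi(E)}\,\Phi_0\big(D\,([M^-_{v-\alpha}]^\vir\boxtimes\eta_\alpha)\,\rho(\UU')\big),
\end{equation}
where on the right $D$ is evaluated on $\mathbb I'\oplus\mathbb E[-1]$.

\section{The BS/PT correspondence}\label{seceval}

\subsection{Reduction to finitely many fibres}
At a general point of a curve in $Z$, the threefold $X$ is analytically the product of a Du Val singularity and a disc \cite[Corollary 1.14]{Re}. There $Y$ is the product of the minimal resolution and the disc. So if a function $g$ is nonconstant on each curve in $Z$, the map $f_*T_Y\to\OO_X$, $\nu\mapsto\nu(g)$, is surjective at such points.

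Hence there is an affine open set $X^\circ\subset X$, with $Z_0=Z\setminus X^\circ$ finite, such that $f^{-1}(X^\circ)$ carries a trivialization of $K$, a function $g$ and a vector field $\nu$ with $\nu(g)=1$. Put $Y_0=f^{-1}(Z_0)$. Let $\fW^0_\alpha\subset\fW_\alpha$ be the closed locus of sheaves supported on $Y_0$.

\begin{prop}\label{fibres}
On an affine cover of $\fW_\alpha$, the cone $C$ is rationally equivalent in $\ker d$ to a cycle lying over $\fW_\alpha^0$.
\end{prop}

\begin{proof}
Write $E=\bigoplus_{x\in Z}E_x$ according to the support. For $x\in X^\circ$, Serre duality identifies $\Ext^2(E_x,E_x)$ with $\Ext^1(E_x,E_x)^*$. A point $e$ of $\ker d$ has a class in $\Ext^2(E,E)$. Let $\sigma_x(e)$ be its pairing with the first-order deformation of $E_x$ given by the flow of $\nu$.

\'Etale locally on the stack, $E_x$ extends to a summand of the universal sheaf. So $\sigma_x$ extends to a cosection, whose value at a nearby sheaf is the sum of the $\sigma_{x'}$ over the points $x'$ into which $x$ splits. The support of the normal cone of a perfect obstruction theory lies in the kernel of every cosection of its obstruction sheaf \cite[Section 4]{KL1}. Applying this to the theory $U\to\EE_1$ on $R$, we see that all the $\sigma_x$ vanish on $C$.

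Let $\Sigma\subset\ker d$ be any integral closed substack on which all the $\sigma_x$ vanish, and let $\Sigma_0$ be the closure of its image in the base. We prove the statement for $\Sigma$, by Noetherian induction on $\Sigma_0$.

Let $\epsilon_x\in\Ext^2(E_x,E_x)$ be the differential of the function $\tr(g\,|\,V(E_x))$. Since $\nu(g)=1$, we have $\sigma_x(\epsilon_x)=\dim V(E_x)$. Consider the dense open subset of $\Sigma_0$ where $\sum_{x\in Z_0}\dim V(E_x)$ is minimal. There the part of $E$ lying over $X^\circ$ is a direct summand of the universal sheaf. This subset is saturated, so it contains a nonempty open set $\Sigma_0'$ defined by an invariant function. Over $\Sigma_0'$, the class $\sum_{x\in X^\circ}\epsilon_x$ lifts to a section $\epsilon$ of $\ker d$.

Take the closure in $\ker d\times\mathbb P^1$ of the translates $\Sigma|_{\Sigma_0'}+t\epsilon$. On the translates we have
\[\sigma_x=t\dim V(E_x)\quad\text{for all }x\in X^\circ.\]
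By the local extension of $\sigma_x$, these equations persist on the closure. At $t=\infty$ they force $E_x=0$ for $x\in X^\circ$, so that fibre lies over $\fW_\alpha^0$. The fibre at $t=0$ consists of $\Sigma$, with multiplicity one, and of components over $\Sigma_0\setminus\Sigma_0'$ on which all the $\sigma_x$ vanish. The induction hypothesis applies to these components.
\end{proof}

Thus, modulo $\hbar$ times an elementary class, $\eta_\alpha$ is an elementary class pushed forward from $\fW^0_\alpha$. On $S\times\fW_\alpha^0$, Riemann--Roch expresses the Chern classes of a framing through $\ch(\UU)|_{S\times Y_0}$. By Proposition \ref{reg}, we conclude that
\begin{equation}\label{dep}
\Phi_0\big(D\,(\sigma\boxtimes\eta_\alpha)\,\rho(\UU)\big)\ \text{ depends on $\UU$ only through }\ch(\UU)|_{S\times Y_0}.
\end{equation}
Here $\sigma\in A_*(S)$, and $\ch(\UU)$ is the equivariant Chern character.

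\subsection{Evaluation of the wall-crossing terms}
Let $P$ be the framing of a positive bundle on $Y$. On an affine cover of $\JS_\alpha(P)$, the map
\[(d,m(p,-)):\EE_1\oplus P_K^*\to\EE_2\]
is surjective, by the first paragraph of the proof of Proposition \ref{reg}. Using its kernel as the obstruction bundle, we get a perfect obstruction theory of class $\TT+P-P_K^*$ and virtual dimension zero. Its series $\Gamma$ is $\eu(P_K^*\hbar)\Gamma_\alpha$. So \eqref{siebert} gives
\begin{equation}\label{js}
\Phi_0\big(\Theta\,\eta_\alpha\,\rho(P)\big)=(-1)^{\rk P}\int_{[\JS_\alpha(P)]^\vir}\Theta,\qquad\Theta\in H^*(\fW_\alpha).
\end{equation}
For a positive line bundle $L$ on $Y$, define numbers $\ell_\alpha(L)$ by
\[\exp\Big(\sum_{\alpha\neq0}\ell_\alpha(L)q^\alpha\Big)=\sum_\alpha(-1)^{\chi(E\otimes L)}\deg[\JS_\alpha(L)]^\vir\,q^\alpha.\]
In this subsection, $\alpha$ runs over the classes of objects of $\WW$.

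\begin{prop}\label{eval}
There are classes $c_\alpha\in H^4(Y,\Q)\oplus H^6(Y,\Q)$ with $\ell_\alpha(L)=\int_Y\ch(L)c_\alpha$ for all positive $L$. Let $S$ be a projective scheme with a family of pairs $\mathbb I'$, let $\sigma\in A_*(S)$, and let $\UU$ be a difference of positive bundles. Then
\begin{multline}\label{evalf}
\sum_\alpha q^\alpha\,\Phi_0\big(D\,(\sigma\boxtimes\eta_\alpha)\,\rho(\UU)\big)\\
=\int_\sigma\exp\Big(\sum_{\alpha\neq0}q^\alpha\sum_{k\geq0}(-1)^k\big[\pi_*(\ch(\UU)c_\alpha)\big]_k\,\Sh^{(k)}_\alpha\Big)D.
\end{multline}
On the right we set $\hbar=0$, and $[-]_k$ is the component in $H^{2k}(S)$.
\end{prop}

\begin{proof}
Suppose first that $\UU=\bigoplus_jL_jw_j$, where the $L_j$ are positive line bundles on $Y$ and the $w_j$ are independent characters of an auxiliary torus. Formula \eqref{js} holds equivariantly, and we apply virtual localization \cite{GP}.

The fixed loci are the products $\prod_j\JS_{\alpha_j}(L_j)$, on which $E=\bigoplus E_j$ and $E_j$ has weight $-w_j$. Their virtual classes are the product zero-cycles, so we only need the integrand at a point. Since $\chi(E_i,E_j)=0$, the moving part of $\TT$ contributes $1$. For $i\neq j$, the spaces $H^0(E_i\otimes L_j)$ and $H^0(E_i\otimes L_j\otimes K)^*$ have equal dimensions and opposite weights, so they contribute $(-1)^{\chi(E_i\otimes L_j)}$. The insertion $D$ becomes $\prod_j\Sh_{\alpha_j}(-w_j)D$.

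As $\Sh_\alpha(w)\Sh_{\alpha'}(w)=\Sh_{\alpha+\alpha'}(w)$, the left side of \eqref{evalf} is
\begin{equation}\label{split}
\int_\sigma\exp\Big(\sum_{\alpha\neq0}q^\alpha\sum_jn_j\,\ell_\alpha(L_j)\,\Sh_\alpha(-w_j)\Big)D
\end{equation}
with all $n_j=1$. The space $J_\alpha(P)$ is proper over a base on which the auxiliary torus acts trivially. So we may replace the $w_j$ by arbitrary $\C^*_\hbar$-equivariant line bundles on $S$. This proves \eqref{split} for $\UU=\sum n_jL_jw_j$ with $n_j\geq0$. By the polynomiality in Proposition \ref{reg}, it holds for all $n_j\in\mathbb Z$.

Take $S$ to be a point, $D=1$ and $w_j=0$. By \eqref{dep}, the sum $\sum n_j\ell_\alpha(L_j)$ depends only on $\sum n_j\ch(L_j)|_{Y_0}$. This gives $c_\alpha$, as a combination of $\pt$ and of curves in $Y_0$. Expanding \eqref{split} in the $w_j$ gives \eqref{evalf} for these $\UU$.

Now let $\UU$ be arbitrary. The fibres of $f$ are points or trees of rational curves, so the image of $H^*(Y)$ in $H^*(Y_0)$ has a basis of classes $\ch(L_j)$ with $L_j$ very ample. The coefficients of $\ch(\UU)|_{S\times Y_0}$ in this basis are obtained by pairing with points and curves. By Riemann--Roch, they are Chern characters of rational $K$-theory classes on $S$.

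Replace $S$ by a flag bundle over it, and lift $\sigma$. Then some positive multiple $r\UU$ has the same Chern character on $S\times Y_0$ as a class $\sum n_jL_jw_j$. By \eqref{dep}, formula \eqref{evalf} holds for $j\UU$ whenever $r$ divides $j$. Each coefficient on both sides is polynomial in $j$, so it holds for $j=1$.
\end{proof}

\subsection{Proofs of Theorems \ref{thmA} and \ref{thmB}}
Write $c_\alpha=a'_\alpha\pt+\beta'_\alpha$ with $\beta'_\alpha\in H^4(Y,\Q)$. At $\hbar=0$, the class $\UU'$ in \eqref{wc3} is $\mathbb I'^\vee$, and
\[(-1)^k\big[\pi_*(\ch(\mathbb I'^\vee)c_\alpha)\big]_k=a'_\alpha\ch_k(\pt)-\ch_{k+1}(\beta'_\alpha).\]
These elements of $\mathbb D$ are fixed by all the shifts $\Sh$. So the operators
\[\Lambda'_\alpha=\sum_k\big(a'_\alpha\ch_k(\pt)-\ch_{k+1}(\beta'_\alpha)\big)\Sh_\alpha^{(k)}\]
commute. Combine \eqref{wc3} with \eqref{evalf}, and cross all the walls of Proposition \ref{walls}(b). For every choice of $H$, we obtain
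\begin{equation}\label{almost}
\PT(D)=\BS\Big(\exp\Big(\sum_\alpha(-1)^nq^\alpha\Lambda'_\alpha\Big)D\Big),
\end{equation}
where $c_\alpha=0$ if $\fW_\alpha$ is empty. It remains to identify $c_\alpha$.

The only BS pair with $f_*\beta=0$ is the one with $F=0$. Indeed, the image of $s$ is then in $\mathbf T$, hence zero, and so $F=\coker s\in\mathbf T$. On pairs we have $\ch_0(\pt)=1$ and $\ch_1(\gamma)=0$. So the exceptional part of \eqref{almost} for $D=1$ gives
\[\ell_\alpha(\OO_Y)=a'_\alpha=a_\alpha\quad\text{for every }H.\]

A given coefficient of \eqref{almost} involves only finitely many $\alpha$. Enlarge this set to a finite set $\mathcal A$ which, together with $(\beta,n)$, contains all $(\beta_1,n_1)$ with $\beta_1\neq0$ an effective summand of $\beta$ and $0\leq n_1\leq n$. Choose $H$ so that $H\cdot(n_1\beta-n\beta_1)\neq0$ whenever $n_1\beta\neq n\beta_1$, for classes in $\mathcal A$.

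Let $H'$ be very ample and sufficiently close to the ray of $H$. For classes in $\mathcal A$, the semistable sheaves and their subobjects of equal slope are then the same for $H$ and $H'$. So the numbers $\ell_\alpha(L)$ are also the same. Tensoring by $\OO_Y(H')$ preserves $H'$-semistability, and identifies $\JS_{(\beta,n)}(\OO_Y(H'))$ with $\JS_{(\beta,n+H'\cdot\beta)}(\OO_Y)$. Therefore
\[a_\alpha+H'\cdot\beta'_\alpha=\ell_\alpha(\OO_Y(H'))=a_{\beta,\,n+H'\cdot\beta}.\]
Compare $H'=kH$ with $H'=kH+H_1$, where $H_1\cdot\beta=0$ and $k\gg0$. This shows that $\beta'_\alpha$ is a rational multiple of $\beta$. Letting $k\to\infty$ in the equation for $H'=kH$ shows that the limit $b_\alpha$ exists and that $\beta'_\alpha=b_\alpha\beta$. Thus $\Lambda'_\alpha=\Lambda_\alpha$ for $\alpha\in\mathcal A$. The set $\mathcal A$ can be taken to contain any given class, so Theorem \ref{thmB} follows.

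If $\gamma$ restricts to zero on the fibres of $f$, then $\Sh_\alpha(w)$ fixes $\ch_k(\gamma)$. On products of such descendents, $\Lambda_\alpha$ is multiplication by $a_\alpha\ch_0(\pt)-b_\alpha\ch_1(\beta)$, which evaluates to $a_\alpha$. This proves Theorem \ref{thmA}. \qed

\section{Non-crepant resolutions}\label{secnc}

We prove Theorem \ref{thmC}. Since $X$ has canonical singularities, $K_Y-f^*K_X$ is a nonzero effective exceptional divisor. By the negativity lemma it is not $f$-nef. So $f$ contracts a $K_Y$-negative extremal ray \cite[Lemma 3.39 and Theorem 3.7]{KoM}.

The contraction of this ray is birational, with fibres of dimension at most one. By Mori's classification \cite{Mo}, it is the blow-up of a smooth curve $B$ in a smooth threefold. Let $\Delta\to B$ be the exceptional divisor, with fibres $C_b\cong\mathbb P^1$ of class $\beta$. The map $B\to X$ is finite, because $f$ has no two-dimensional fibres. Thus $\dim Z=1$, and $f^*L$ is an allowed insertion in Conjecture \ref{conj}.

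\smallskip
(a) The effective cycles of class $\beta$ are the curves $C_b$. Hence $\PT_{(\beta,1)}=B$, which is smooth of the expected dimension $-K_Y\cdot\beta=1$. The universal sheaf is $\OO_\Delta$ on $Y\times B$, and
\[\ch_3(\mathbb I)=-\ch_3(\OO_\Delta)=\tfrac12\,c_1(N_{\Delta/Y\times B})\cap[\Delta].\]
This normal bundle has degree $-1$ on $C_b$, and $f^*L|_\Delta$ is numerically $(L\cdot B)\,C_b$. So
\[\int_{[\PT_{(\beta,1)}]^\vir}\tau_1(f^*L)=-\tfrac12\,L\cdot B\neq0.\]
The class $\beta$ is indecomposable, and the insertion vanishes in class zero. So this number is also the coefficient of $q^{(\beta,1)}$ on the right of \eqref{ratio}. On the left the coefficient is zero. Indeed $\BS_{(\beta,1)}$ is empty, by the argument following \eqref{almost}, which does not use crepancy.

\smallskip
(b) Fix $0\in B$. Choose a smooth curve $C\subset Y$, not contracted by $f$, which meets $C_0$ in a single point and is transverse to $\Delta$ there. For $b\neq0$ near $0$, it is disjoint from $C_b$.

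Put $E_b=\OO_{C_b}(-1)$. For $b$ near $0$ we have $\Ext^{\leq1}(E_b,\mathcal I_C)=0$ and
\[\Ext^3(E_b,\mathcal I_C)=\Hom(\mathcal I_C,\OO_{C_b}(-2))^*=0,\qquad\chi(E_b,\mathcal I_C)=1.\]
So the spaces $\Ext^2(E_b,\mathcal I_C)$ form a line bundle. A local generator defines a family of non-split complexes $I_b$, with $h^0=\mathcal I_C$, $h^1=E_b$ and trivial determinant.

At $b=0$ there is a non-split extension $0\to\OO_C\to F\to E_0\to0$. The sheaf $F$ is a line bundle on $C\cup C_0$, and its largest exceptional subsheaf is $\OO_{C_0}(-2)$. So $[\OO_Y\to F]$ is a BS pair. It is isomorphic to $I_0$, because $\Ext^1(E_0,\OO_C)$ injects into $\Ext^2(E_0,\mathcal I_C)$.

For $b\neq0$, a pair with the same cohomology sheaves as $I_b$ has $F=\OO_C\oplus E_b$, so its complex is split. Hence $I_b$ is not a BS pair. \qed

\end{document}
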